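\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{font=\normalfont}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Orb}{\mathcal{O}}
\newcommand{\DCAT}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\QCOH}{\mathsf{QCoh}}
\newcommand{\COH}{\mathsf{Coh}}
\newcommand{\PERF}{\mathsf{Perf}}
\newcommand{\RD}{\mathsf{R}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SExt}{\mathcal{E}xt}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
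\DeclareMathOperator{\spec}{Spec}

\title[Comparing derived categories of algebraic stacks]{A short proof
of the comparison theorem for derived categories of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-compact and quasi-separated algebraic stack of finite
cohomological dimension. Hall proved that $\DCAT(\QCOH(X))\simeq\Dqc(X)$
if $X$ has affine diagonal or is noetherian and affine-pointed. We give a
short proof that treats both cases at once and uses neither descendable
algebras nor noetherian approximation. It applies whenever the bounded
below categories agree, and for affine diagonal it gives the optimal bound
on the derived functors of products.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}
Let $X$ be a quasi-compact and quasi-separated algebraic stack. Write
$\Dqc(X)$ for the derived category of complexes of lisse-\'etale
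$\Orb_X$-modules with quasi-coherent cohomology, and consider the
$t$-exact functor
\[
  \Psi\colon \DCAT(\QCOH(X))\to \Dqc(X).
\]
By \cite[Thm.~C.1]{HNR}, its restriction
$\Psi^+\colon\DCAT^+(\QCOH(X))\to\Dqc^+(X)$ is an equivalence if
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{I:aff} $X$ has affine diagonal; or
\item\label{I:noeth} $X$ is noetherian and affine-pointed (that is, all
  morphisms to $X$ from spectra of fields are affine).
\end{enumerate}
These conditions do not suffice for $\Psi$ itself, as $B\mathbf{G}_a$ in
positive characteristic shows \cite[Thm.~1.3]{HNR}.

Let $\cd(X)$ be the least $d\geq 0$, possibly infinite, such that
$\HH^i(X,-)$ vanishes on $\QCOH(X)$ for all $i>d$. Following Roos
\cite{Roos}, a Grothendieck abelian category satisfies AB$4^*n$ if the
right derived functors $\prod^{(p)}$ of all small products vanish for
$p>n$. This article gives a short proof of the main theorem of
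\cite{Hall}, which in its general form is \cite[Thm.~8.1]{Hall}.

\begin{maintheorem}[Hall]\label{MT:hall}
Let $X$ be a quasi-compact and quasi-separated algebraic stack with
$\cd(X)<\infty$. If $X$ satisfies \ref{I:aff} or \ref{I:noeth}, then
$\QCOH(X)$ satisfies \textup{AB}$4^*n$ for some $n$, and $\Psi$ is an
equivalence.
\end{maintheorem}

Case \ref{I:aff} contains \cite[Thm.~C]{Hall}. The other two main results
of that paper \cite[Thms.~A \& B]{Hall} follow quickly.

\begin{corollary*}
Let $X$ be a noetherian algebraic stack with quasi-affine diagonal over a
field $k$ of characteristic $0$. Then $\Psi$ is an equivalence. If $X$ is
also regular (e.g., smooth over $k$), then
$\DCAT^b(\COH(X))\simeq\PERF(X)=\Dqc(X)^c$, and the perfect complexes
generate $\Dqc(X)$.
\end{corollary*}

Hall bounds products by showing that a smooth presentation of $X$ gives a
descendable algebra. This takes a simultaneous induction on four
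statements, Lazard's theorem on countably presented flat modules, and, for
non-noetherian $X$, absolute noetherian approximation of stacks
\cite[\S\S6--7 \& App.~A]{Hall}. For noetherian stacks with affine
diagonal there is a second proof, due to Stefanich \cite{Ste25}, through
$1$-affineness, dualizability and compact generation of ind-coherent
sheaves. It also covers some stacks of infinite cohomological dimension,
which ours does not. For semi-separated schemes and finite-dimensional
noetherian schemes there are elementary arguments \cite{HX,Pos}, based on
finite Zariski coverings.

We will prove the following refinement, in which \ref{I:aff} and
\ref{I:noeth} no longer appear.

\begin{maintheorem}\label{MT:general}
Let $X$ be a quasi-compact and quasi-separated algebraic stack with
$\cd(X)<\infty$. Let $U\to X$ be a smooth surjection from an affine scheme
and set $n=\cd(X)+\cd(U\times_XU)$. If $\Psi^+$ is an equivalence, then
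\begin{enumerate}
\item\label{MTI:prod} $\QCOH(X)$ satisfies \textup{AB}$4^*n$; and
\item\label{MTI:equiv} $\Psi$ is an equivalence.
\end{enumerate}
\end{maintheorem}

If $X$ has affine diagonal, then $n=\cd(X)$, and this cannot be lowered in
general (Example \ref{E:sharp}). The argument of \cite{Hall} gives
$\cd(X)+2$.

The proof uses morphisms of complexes on $X$ that factor through a short
complex of finite free modules after restriction to $U$. We call these
\emph{thin}. Every section over $U$ lifts along a thin morphism
(\S\ref{S:thin}). By the local-to-global spectral sequence, a long
composition of thin morphisms kills all extension classes of a given
degree $p>n$ (\S\ref{S:ext}). So the $p$th cohomology sheaf of a product
has no non-zero sections, and the rest is formal (\S\ref{S:products}). No
result of \cite{Hall} is used, and we do not reprove its descendability
theorem.

Several of the ideas have precedents. Deducing the equivalence from a bound
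on products is the strategy of \cite[App.~A]{Keller}, \cite{HX} and
\cite{Hall}, and our proof of \eqref{MTI:equiv} is a condensed form of that
deduction. Bounding products by killing extension classes is the content of
Roos' criterion \cite[Thm.~1.3]{Roos}. Imposing finiteness on morphisms
rather than objects is familiar from the compact morphisms of dualizable
categories \cite{Efimov}; also see \cite{Ste23} for related techniques on
stacks. Finally, Lemma \ref{L:lift} is a derived variant of the classical
construction of coherent subsheaves \cite[Prop.~15.4]{LMB}, and the
filtration argument in Proposition \ref{P:kill} is that of the ghost lemma
\cite{Kelly}.

\section{Thin morphisms}\label{S:thin}
In \S\S\ref{S:thin}--\ref{S:products} we fix a quasi-compact and
quasi-separated algebraic stack $X$ and a smooth surjection
$\pi\colon U=\spec A\to X$. Let $R=U\times_XU$, with structure morphism
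$\rho\colon R\to X$, and let $e=\cd(R)$. We will use the following standard
facts.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{F:space} $R$ is a quasi-compact and quasi-separated algebraic
  space. Hence $e<\infty$, and cohomology on $R$ commutes with filtered
  colimits \cite[Tags 073G \& 073E]{Stacks}.
\item\label{F:pull} As $\pi$ is a smooth surjection, $\pi^*$ is restriction
  of lisse-\'etale sheaves, and is exact and faithful. Its right adjoint is
  given by $(\pi_*G)(V)=G(U\times_XV)$. The same holds for $\rho$.
\item\label{F:push} As $\pi$ and $\rho$ are quasi-compact and
  quasi-separated, their direct and higher direct images preserve
  quasi-coherence \cite[Lems.~6.5(i) \& 6.20]{Olsson}.
\item\label{F:affine} As $U$ is affine, $\Dqc^b(U)\simeq\DCAT^b(A)$, and
  $\HH^0(U,M)=\Gamma(U,\cH^0(M))$ for $M\in\Dqc^+(X)$.
\end{enumerate}
In particular, if $K$ is a bounded complex of $A$-modules, then
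\begin{equation}\label{eq:push}
  \HH^i(U,\RD\pi_*K)=\HH^i(R,\pr_1^*K)
  \quad\text{and}\quad \RD\pi_*K\in\Dqc^b(X).
\end{equation}

Let $\cC\subseteq\Dqc^b(X)$ be the full subcategory of complexes with no
cohomology in positive degrees. A morphism $f$ in $\cC$ is \emph{thin} if
$\pi^*f$ factors, in $\DCAT^b(A)$, through a complex of finite free
$A$-modules concentrated in degrees $[-e,0]$. No finiteness is required of
the source or target of $f$.

\begin{lemma}\label{L:lift}
Let $M\in\cC$ and $x\in\HH^0(U,M)$. There is a thin morphism
$f\colon M'\to M$ such that $x$ lifts to $\HH^0(U,M')$.
\end{lemma}
\begin{proof}
Truncating a free resolution, we represent $\pi^*M$ by a bounded complex
$F$ of $A$-modules in degrees $\leq 0$, with $F^i$ free for $i\geq -e$.
Choose bases of these free modules. Consider the subcomplexes $P$ of the
brutal truncation $\sigma^{\geq -e}F$ that are spanned by finitely many
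basis elements. The differential of a basis element involves only finitely
many others and $F^1=0$, so the $P$ form a directed set with union
$\sigma^{\geq -e}F$. By \ref{F:space} and \eqref{eq:push},
\[
  \varinjlim_P\HH^0(U,\RD\pi_*(F/P))
  =\HH^0\bigl(R,\pr_1^*(F/\sigma^{\geq -e}F)\bigr).
\]
This group is zero, because $F/\sigma^{\geq -e}F$ lies in degrees
$<-e=-\cd(R)$.

Let $g_P\colon M\to\RD\pi_*(F/P)$ be adjoint to the quotient map
$q_P\colon F\to F/P$. The $g_P$ are compatible as $P$ grows, so $g_P(x)=0$
for some $P$. For this $P$, form a distinguished triangle
\[
  L\longrightarrow M\xrightarrow{\;g_P\;}\RD\pi_*(F/P)\longrightarrow L[1]
\]
in $\Dqc^b(X)$. Let $M'=\tau^{\leq 0}L$ and let $f\colon M'\to M$ be the
induced morphism. Then $x$ lifts to $\HH^0(U,L)=\HH^0(U,M')$. Also
$g_P\circ f=0$, so $q_P\circ\pi^*f=0$ by adjunction. Thus $\pi^*f$ factors
through $P$.
\end{proof}

\begin{example}
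Suppose that $X$ has affine diagonal and $M$ is a sheaf. Then $e=0$, the
complex $P$ is a finite free module mapping to $\pi^*M$, and $M'$ is just
the fiber product of sheaves $M\times_{\pi_*\pi^*M}\pi_*P$.
\end{example}

\section{Killing extension classes}\label{S:ext}
The sheaves $\SExt^q(M,N)$ need not be quasi-coherent when $M$ and $N$ are,
so $\cd(X)$ does not directly bound their cohomology. The next lemma lets
us use it on the maps between them instead.

\begin{lemma}\label{L:factor}
Let $G_0\xrightarrow{u}G_1\xrightarrow{v}G_2$ be morphisms of
$\Orb_X$-modules. If $\pi^*u$ and $\pi^*v$ each factor through a
quasi-coherent $\Orb_U$-module, then $vu$ factors through a quasi-coherent
$\Orb_X$-module.
\end{lemma}
\begin{proof}
Put $S=\pi_*\pi^*$ and $T=\rho_*\rho^*$. Smooth surjections have sections
\'etale-locally, so the sheaf axiom gives an exact sequence
\[
  0\longrightarrow G\longrightarrow SG\xrightarrow{\;\partial\;}TG,
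\]
natural in the $\Orb_X$-module $G$. Since $\rho^*=\pr_1^*\pi^*$, the
hypothesis and \ref{F:push} give factorizations
\[
  Su\colon SG_0\xrightarrow{\alpha}Q\xrightarrow{\beta}SG_1
  \quad\text{and}\quad
  Tv\colon TG_1\xrightarrow{\gamma}Q'\xrightarrow{\delta}TG_2
\]
with $Q$ and $Q'$ quasi-coherent. Then
$Z=\ker(\gamma\partial\beta\colon Q\to Q')$ is quasi-coherent. The map
$\alpha$ sends $G_0$ into $Z$, because $\beta\alpha$ sends $G_0$ into
$G_1=\ker\partial$. The map $(Sv)\beta$ sends $Z$ into $G_2$, because
$\partial(Sv)\beta=(Tv)\partial\beta=\delta\gamma\partial\beta$. The
resulting composition $G_0\to Z\to G_2$ is the restriction of $S(vu)$,
which is $vu$.
\end{proof}

\begin{proposition}\label{P:kill}
Let $p>\cd(X)+e$ be an integer, and let $f\colon M'\to M$ be a composition
of $2(p+1)$ thin morphisms. Then $\xi\circ f=0$ for every $N\in\QCOH(X)$
and every $\xi\colon M\to N[p]$ in $\Dqc(X)$.
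\end{proposition}
\begin{proof}
Fix $N$. For $L\in\cC$, the local-to-global spectral sequence
\[
  E_2^{s,t}(L)=\HH^s(X,\SExt^t_{\Orb_X}(L,N))
  \Longrightarrow \Hom(L,N[s+t])
\]
lies in the first quadrant and is contravariantly functorial in $L$. The
sheaf $\SExt^t_{\Orb_X}(L,N)$ is associated to the presheaf
$V\mapsto\Hom_{\Dqc(V)}(L_V,N_V[t])$, so its formation commutes with
$\pi^*$.

Let $g$ be thin, with $\pi^*g$ factoring through a finite free complex $P$
in degrees $[-e,0]$. Then $\pi^*\SExt^t_{\Orb_X}(g,N)$ factors through
\[
  \SExt^t_{\Orb_U}(P,\pi^*N)=\cH^t(P^\vee\otimes\pi^*N),
\]
which is quasi-coherent for all $t$ and zero for $t>e$.

Now let $h$ be a composition of two thin morphisms. If $t>e$, then
$\SExt^t_{\Orb_X}(h,N)=0$, as $\pi^*$ is faithful. For every $t$, Lemma
\ref{L:factor} shows that $\SExt^t_{\Orb_X}(h,N)$ factors through a
quasi-coherent sheaf, so it induces zero on $\HH^s(X,-)$ for $s>\cd(X)$.
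When $s+t=p$, at least one of these two inequalities holds. Hence $h$
induces zero on $E_2^{s,t}$, and so on $E_\infty^{s,t}$, whenever $s+t=p$.

In other words, for the natural filtration
\[
  \Hom(-,N[p])=\mathrm{Fil}^0\supseteq\mathrm{Fil}^1\supseteq\cdots
  \supseteq\mathrm{Fil}^{p+1}=0
\]
on the abutment, composition with $h$ sends each $\mathrm{Fil}^s$ into
$\mathrm{Fil}^{s+1}$. Since $f$ is a composition of $p+1$ such morphisms,
it sends $\mathrm{Fil}^0$ to zero.
\end{proof}

\section{Products and the proof of Theorem \ref{MT:general}}\label{S:products}
Small products exist in $\DCAT(\QCOH(X))$, and are computed termwise on
K-injective representatives, such as bounded below complexes of injectives
\cite[Tag 07D9]{Stacks}. We also need two formal results, valid for every
algebraic stack. First, $\Psi$ has a right adjoint $\Phi$, by Brown
representability \cite[Lem.~2.6(1)]{HNR}. Second, $\Dqc(X)$ has small
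products and is left-complete \cite[Thm.~B.1]{HNR}, so each $K\in\Dqc(X)$
sits in a distinguished triangle
\begin{equation}\label{eq:holim}
  K\longrightarrow\prod_{r\geq 0}\tau^{\geq -r}K
  \longrightarrow\prod_{r\geq 0}\tau^{\geq -r}K\longrightarrow K[1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{MT:general}\eqref{MTI:prod}]
Identify $\DCAT^+(\QCOH(X))$ with $\Dqc^+(X)$ using $\Psi^+$. Let
$\{N_\lambda\}$ be a family of quasi-coherent sheaves and let $\Pi$ be
their product in $\DCAT(\QCOH(X))$. Then $\Pi$ lies in degrees $\geq 0$ and
$\cH^p(\Pi)=\prod^{(p)}_\lambda N_\lambda$. Fix $p>n$, put
$M=\tau^{\leq 0}(\Pi[p])\in\cC$, and let
\[
  x\in\HH^0(U,M)=\Gamma(U,\cH^p(\Pi)).
\]
Applying Lemma \ref{L:lift} repeatedly, we obtain a composition $M'\to M$
of $2(p+1)$ thin morphisms along which $x$ lifts. By Proposition
\ref{P:kill},
\[
  M'\to M\to\Pi[p]\to N_\lambda[p]
\]
is zero for every $\lambda$. Hence $M'\to\Pi[p]$ is zero, and so $x=0$. The
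quasi-coherent sheaf $\cH^p(\Pi)$ thus has no non-zero sections on the
affine cover $U$, and therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:general}\eqref{MTI:equiv}]
Since $\Psi$ is $t$-exact, $\Phi$ preserves bounded below complexes. Its
restriction to them is right adjoint to the equivalence $\Psi^+$. So the
counit $\epsilon_K\colon\Psi\Phi K\to K$ is an isomorphism when $K$ is
bounded below.

We claim that if $K\in\Dqc^{\leq 0}(X)$, then $\Phi K$ has cohomology in
degrees $\leq n+1$. By the previous paragraph, $\Phi\tau^{\geq -r}K$ has
cohomology in degrees $[-r,0]$. Represent it by a bounded below complex
$I_r$ of injectives of $\QCOH(X)$. Then $\sigma^{\geq 0}I_r$ is an
injective resolution of $Z_r=\ker(I_r^0\to I_r^1)$. For $p>n$, part
\eqref{MTI:prod} gives
\[
  \cH^p\Bigl(\prod\nolimits_r I_r\Bigr)=\prod\nolimits_r^{(p)}Z_r=0.
\]
As $\Phi$ preserves products, applying it to \eqref{eq:holim} proves the
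claim.

Now let $K\in\Dqc(X)$ and $i\in\mathbf{Z}$ be arbitrary, and choose
$a<i-n-1$. By the claim, both $\tau^{\leq a}K$ and
$\Psi\Phi\tau^{\leq a}K$ have cohomology in degrees $<i$. So
$\cH^i(\epsilon_K)$ is identified with $\cH^i(\epsilon_{\tau^{>a}K})$,
which is an isomorphism. Thus the counit is an isomorphism. By the triangle
identity, $\Psi$ sends the unit to an isomorphism. Since $\Psi$ is
conservative, the unit is an isomorphism too.
\end{proof}

\section{Applications}\label{S:applications}
\begin{proof}[Proof of Theorem \ref{MT:hall}]
In both cases $\Psi^+$ is an equivalence \cite[Thm.~C.1]{HNR}, so Theorem
\ref{MT:general} applies.
\end{proof}

\begin{proof}[Proof of the Corollary in \S\ref{S:intro}]
A stack with quasi-affine diagonal is affine-pointed and has affine
stabilizers \cite[\S4]{HR19}. A quasi-compact and quasi-separated
$\mathbf{Q}$-stack with affine stabilizers has finite cohomological
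dimension \cite[Thms.~B \& C]{HR15}. Hence $\Psi$ is an equivalence by
Theorem \ref{MT:hall}.

For the remaining assertions we argue much as in \cite[\S2]{Hall}. As
$\cd(X)<\infty$, the compact objects of $\Dqc(X)$ are the perfect complexes
\cite[Lem.~4.4 \& Rem.~4.6]{HR17}. When $X$ is regular, these are the
bounded complexes with coherent cohomology. Every quasi-coherent sheaf on
$X$ is the union of its coherent subsheaves \cite[Prop.~15.4]{LMB}, so
$\DCAT^b(\COH(X))\simeq\DCAT^b_{\COH}(\QCOH(X))$ as in
\cite[II.2.2]{SGA6}. Applying $\Psi$ gives
$\DCAT^b(\COH(X))\simeq\PERF(X)$.

Finally, a non-zero object of $\Dqc(X)$ is represented by a complex $K$ of
quasi-coherent sheaves with $\cH^i(K)\neq 0$ for some $i$. Some coherent
subsheaf $E\subseteq\ker(K^i\to K^{i+1})$ has non-zero image in
$\cH^i(K)$. Then $E[-i]\to K$ is a non-zero morphism from a perfect
complex.
\end{proof}

If $X$ has affine diagonal, then $U\times_XU$ is affine, and Theorem
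\ref{MT:general} gives AB$4^*n$ with $n=\cd(X)$. We finish by checking that
this bound is attained.

\begin{example}\label{E:sharp}
Let $X=\mathbf{P}^d_k$, where $k$ is a field and $d\geq 1$, so that
$\cd(X)=d$. Let $\Pi$ be the product in $\DCAT(\QCOH(X))$ of the sheaves
$\Orb(-m-d)$ for $m\geq 1$. Since
$\HH^d(X,\Pi(t))=\Hom(\Orb(-t),\Pi[d])$, we have
\[
  \Gamma(D_+(x_0),\cH^d(\Pi))=\varinjlim_t\HH^d(X,\Pi(t))
  =\varinjlim_t\prod_{m\geq 1}\HH^d(X,\Orb(t-m-d)),
\]
where the transition maps multiply by $x_0$. No single power of $x_0$ kills
all the \v{C}ech classes $x_0^{-m}x_1^{-1}\cdots x_d^{-1}$. Hence
$\prod^{(d)}_m\Orb(-m-d)\neq 0$.
\end{example}

\end{document}
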